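\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CY}{\operatorname{CY}}
\newcommand{\cut}{\mathsf{c}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title[Trisection Invariants and Crane--Yetter Invariants]{Trisection Invariants of Hopf Triplets \\ Are Crane--Yetter Invariants}
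\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaidez, Cotler and Cui attach to each balanced, non-degenerate Hopf triplet $\cH$ a diffeomorphism invariant $\tau_\cH(X,\pi)$ of a $4$-manifold $X$ with an open book $\pi$ on its boundary. We compute this invariant for every such triplet. We construct a semisimple quasitriangular Hopf algebra $C$, the core of $\cH$, and show that up to explicit Euler characteristic factors $\tau_\cH(X,\pi)$ is the evaluation by $C$ of a Kirby diagram drawn on the page. For closed manifolds this is the Crane--Yetter invariant of $\Rep(C)$. It follows that $\tau_\cH$ is a homeomorphism invariant of $(X,\pi)$. We also prove that the bracket of a non-semisimple balanced triplet vanishes on every trisection diagram whose indices are not all minimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

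Most quantum invariants of smooth $4$-manifolds are partition functions of topological quantum field theories (TQFTs). The model example is the Crane--Yetter invariant $\CY_\cC$ of a ribbon fusion category $\cC$ \cite{CKY97}, which B\"arenz and Barrett \cite{BB18} expressed through Kirby diagrams. Reutter \cite{Reu23} proved that a semisimple oriented TQFT cannot separate homeomorphic closed $4$-manifolds. His theorem says nothing about an invariant that is not known to come from a TQFT, even if its algebraic input is semisimple. This paper determines one such family of invariants.

\subsection{Trisection invariants}
Chaidez, Cotler and Cui \cite{CCC22} defined an invariant of closed $4$-manifolds from trisection diagrams \cite{GK16} and semisimple Hopf triplets. In \cite{CCC23} they extended it to manifolds with boundary and to balanced triplets, which need not be semisimple. Their main result \cite[Thm.~1.7]{CCC23} is that a balanced triplet $\cH$ satisfying a non-degeneracy condition gives a diffeomorphism invariant $\tau_\cH(X,\pi)$. As defined, it is a set of scalars, each known up to sign.

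Mochida \cite{Moc26} has since shown that a triplet is non-degenerate exactly when it is semisimple. This leaves open what the invariant is. It was identified in \cite{CCC22} with Crane--Yetter or dichromatic invariants for special triplets, such as those built from a quasitriangular Hopf algebra. The same paper reports triplets of $8$-dimensional Hopf algebras that seemed to match no known invariant. Meusburger, Mulevi\v{c}ius and Torzewska \cite{MMT25} generalized the closed invariant to bimodule categories, and asked whether the resulting invariants come from a TQFT.

\subsection{Topological input}
Let $X$ be a $4$-manifold with connected, non-empty boundary, and let $\pi$ be a marked open book on $\partial X$. Its page $P$ has genus $p$ and $b$ boundary components. The pair $(X,\pi)$ is presented by a marked trisection diagram
\[T=(\Sigma;\alpha,\beta,\kappa) \qquad\text{of type}\qquad (g,k_1,k_2,k_3;p,b),\]
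whose indices satisfy $k_i\ge 2p+b-1$. From $T$ one can read off a Kirby diagram $D$ of $X$ drawn on $P$ (Definition \ref{def:kirby}). A closed manifold is treated by deleting a ball and taking $P$ to be a disk.

\subsection{Algebraic input}
A balanced Hopf triplet $\cH=(H_\alpha,H_\beta,H_\kappa,\langle-,-\rangle)$, with a choice of non-zero cointegrals, assigns a scalar $\langle(T,v)\rangle_\cH$ to a diagram $T$ with a combing $v$. This scalar is the \emph{bracket}. Let
\[s_i=\langle T_i^{\op{st}}\rangle_\cH \qquad\text{for}\qquad i=1,2,3\]
be the brackets of the three stabilization diagrams. The triplet is \emph{non-degenerate} if $s_1s_2s_3\neq0$. In that case $\tau_\cH(X,\pi)$ is the set of values
\begin{equation}\label{eq:tau}
s_1^{-k_1}s_2^{-k_2}s_3^{-k_3}\,\langle(T,v)\rangle_\cH
\end{equation}
as $v$ ranges over the combings of $T$.

\subsection{Main results}
A semisimple quasitriangular Hopf algebra $C$ assigns a scalar $J_C(D)$ to a Kirby diagram on a page, using the $R$-matrix at crossings and integrals on handles (Definition \ref{def:J}). Our main theorem says that every trisection invariant is of this form.

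\begin{thm}\label{thm:main}
Let $\cH$ be a balanced, non-degenerate Hopf triplet. There is an explicit semisimple quasitriangular Hopf algebra $C$, the \emph{core} of $\cH$, with the following property. If $D$ is a Kirby diagram on the page $P$ obtained from any trisection diagram of $(X,\pi)$, then $\tau_\cH(X,\pi)$ is the single scalar
\[\tau_\cH(X,\pi)=(s_1s_2)^{\chi(P)-1}\cdot s_3^{\chi(X)-1}\cdot J_C(D).\]
\end{thm}

\begin{cor}\label{cor:CY}
For every closed $4$-manifold $Y$,
\[\tau_\cH(Y)=s_3^{\chi(Y)-2}\cdot(\dim C)^{1-\chi(Y)}\cdot\CY_{\Rep(C)}(Y).\]
\end{cor}

\noindent By \cite[Thm.~1.2]{CCC22}, every semisimple quasitriangular Hopf algebra gives a trisection invariant of this form. So, up to normalization, the two families of invariants of closed manifolds coincide. In particular, the $8$-dimensional examples of \cite{CCC22} are Crane--Yetter invariants, and the question of \cite{MMT25} has a positive answer for Hopf triplets.

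The formula lets us replace diffeomorphisms by homeomorphisms in the main theorem of \cite{CCC23}.

\begin{thm}\label{thm:homeo}
Let $\cH$ be a balanced, non-degenerate Hopf triplet. Suppose that a homeomorphism $X\to X'$ restricts to a diffeomorphism of the boundaries taking $\pi$ to $\pi'$. Then
\[\tau_\cH(X,\pi)=\tau_\cH(X',\pi').\]
Likewise, $\tau_\cH$ takes equal values on homeomorphic closed $4$-manifolds.
\end{thm}

The bracket is defined even when $\cH$ is degenerate, and one might hope to extract information from it in that case. Our last result shows that there is little to extract.

\begin{thm}\label{thm:vanish}
Let $\cH$ be a balanced Hopf triplet in which some Hopf algebra is not semisimple. Then
\[\langle(T,v)\rangle_\cH=0\]
for every combed diagram with $k_i>2p+b-1$ for at least one $i$.
\end{thm}

\noindent Mochida's theorem, which does not assume balance, says that at least one of $s_1,s_2,s_3$ vanishes. In the balanced case Theorem \ref{thm:vanish} shows that all three vanish. It also shows that the bracket vanishes on every diagram of every closed $4$-manifold that is not simply connected.

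\begin{remark}[Remaining Cases]
We do not evaluate the bracket of a non-semisimple triplet on diagrams with $k_1=k_2=k_3=2p+b-1$. Any non-zero value there is destroyed by a single stabilization. We also do not treat the general bimodule categories of \cite{MMT25}.
\end{remark}

\begin{remark}[Methods]
We use the string-net calculus in the form given by Kirillov \cite{Kir11}. Viewing a Hopf triplet as a tensor functor is close to the reformulation in \cite{MMT25}. The definition of the core was suggested by the description of \'etale algebras in a product of braided categories \cite{DNO13}, although we do not use that result. The key new step is Proposition \ref{prop:torus}. It trades a dual pair of trisection curves for a surgery curve colored by the core.
\end{remark}

\subsection*{Outline}
In {\bf \S\ref{sec:hopf}} we collect facts on Hopf algebras, and in {\bf \S\ref{sec:triplets}} we construct the core. In {\bf \S\ref{sec:nets}} we discuss string nets and Kirby diagrams. In {\bf \S\ref{sec:invariant}} we prove Theorems \ref{thm:vanish} and \ref{thm:main} and Corollary \ref{cor:CY}. In {\bf \S\ref{sec:exotica}} we prove Theorem \ref{thm:homeo} and apply it to exotic pairs.

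\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, and Hopf algebras are finite-dimensional. Manifolds are compact, smooth and oriented, $4$-manifolds are connected, and homeomorphisms preserve orientation. We write $I=[0,1]$. In the graphical calculus, a strand pointing up stands for its color, tensor factors run from left to right, and morphisms are read downwards. A different choice of orientation conventions can only replace the $R$-matrix of the core by $R_{21}^{-1}$.

\section{Hopf Algebra}\label{sec:hopf}

This section contains the algebraic background, together with the proposition behind Theorem \ref{thm:vanish}. We use Sweedler notation.

\subsection{Integrals and phase}
Let $H$ be a Hopf algebra with non-zero right integral $u\in H^*$ and non-zero right cointegral $e\in H$. The \emph{phase element} $a\in H$ and the \emph{cophase element} $\delta\in H^*$ are the group-likes appearing in
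\[u(h_{(1)})h_{(2)}=u(h)1,\qquad h_{(1)}u(h_{(2)})=u(h)a,\qquad eh=\epsilon(h)e,\qquad he=\delta(h)e.\]
The phase elements of $H^{\op{op}}$, $H^{\op{cop}}$ and $H^*$ are $a$, $a^{-1}$ and $\delta$, respectively. We call $H$ \emph{balanced} if
\[S^2(h)=\delta(h_{(1)})\,h_{(2)}\,\delta^{-1}(h_{(3)}).\]
Equivalently, the square of the antipode of $H^*$ is conjugation by $\delta$.

A \emph{generalized cointegral} is a non-zero multiple of $e_{(1)}\delta^j(e_{(2)})$ for some integer $j$. These are the non-zero elements on which $H$ acts from the left by a power of $\delta$, and each spans a two-sided ideal. The set of generalized cointegrals is preserved by $S$ and is the same for $H$, $H^{\op{op}}$ and $H^{\op{cop}}$.

We need three standard facts, found in \cite[Ch.~10 and 16]{Rad12}.
\begin{itemize}
\item[(H1)] The form $u(hh')$ is non-degenerate, and $u(hh')=u(\nu(h')h)$, where $\nu(h)=\delta^{-1}(h_{(1)})S^2(h_{(2)})$. Note that $\nu$ preserves every Hopf subalgebra.
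\item[(H2)] A left cointegral $\Lambda$ satisfies $\Lambda_{(2)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes S^2(\Lambda_{(2)})a$.
\item[(H3)] The following are equivalent: $H$ is semisimple; $H^*$ is semisimple; $S^2=\op{id}$; some left or right cointegral has non-zero counit. They imply $a=1$ and $\delta=\epsilon$.
\end{itemize}

\begin{lemma}\label{lem:cocomm}
Let $H$ be balanced, let $G$ be $H^{\op{op}}$ or $H^{\op{cop}}$, and let $a_G$ be the phase element of $G$. For each generalized cointegral $x$ there is an integer $j$ such that, in $G$,
\[x_{(2)}\otimes x_{(1)}=x_{(1)}\otimes S^{2j}(x_{(2)})\,a_G.\]
\end{lemma}

\begin{proof}
Working in $G$, write $x=\Lambda_{(1)}\psi(\Lambda_{(2)})$ with $\Lambda$ a left cointegral and $\psi$ a power of $\delta$. Applying $h\mapsto h_{(1)}\psi(h_{(2)})$ to the first factor of (H2) gives
\[x_{(2)}\otimes x_{(1)}=\Lambda_{(1)}\otimes\psi(\Lambda_{(2)})S^2(\Lambda_{(3)})a_G=x_{(1)}\otimes S^2\big(\psi(x_{(2)})x_{(3)}\psi^{-1}(x_{(4)})\big)a_G.\]
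By balance, conjugation by $\psi$ is an even power of the antipode.
\end{proof}

\subsection{Products of cointegrals}
Step 2 of the next proof parallels a lemma of Mochida \cite[\S2]{Moc26} on products of integrals of Hopf subalgebras.

\begin{prop}\label{prop:product}
Let $K$ be a Hopf algebra with right integral $u$ and phase element $c$, in which $S^2$ is conjugation by $c$. Let $A$ and $B$ be Hopf subalgebras containing $c$, such that $AB$ is a subalgebra and $u|_{AB}\neq0$. Suppose that $x\in A$ and $y\in B$ span two-sided ideals of $A$ and $B$, and that
\[x_{(2)}\otimes x_{(1)}=x_{(1)}\otimes S^{2i}(x_{(2)})c,\qquad y_{(2)}\otimes y_{(1)}=y_{(1)}\otimes S^{2j}(y_{(2)})c\]
for some integers $i,j$. If $xy\neq0$ or $yx\neq0$, then $c=1$.
\end{prop}

\begin{proof}
Since $S(AB)=BA\subset AB$, the space $AB=BA$ is a Hopf subalgebra. The hypotheses are therefore symmetric, and we may assume $xy\neq0$.

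{\bf Step 1: $u(xy)\neq0$.} The restriction $u|_{AB}$ is a non-zero right integral. By (H1) there are $h\in A$ and $h'\in B$ with $u(xyh'h)\neq0$. Now $yh'$ is a multiple of $y$, and $u(xyh)=u(\nu(h)xy)$ is a multiple of $u(xy)$.

{\bf Step 2: $N=A\cap B$ is semisimple.} Let $t=u(xy_{(1)})y_{(2)}\in B$. The defining property of $u$ implies
\begin{equation}\label{eq:transfer}
u(z_{(1)}z')z_{(2)}=u(zz'_{(1)})S(z'_{(2)})\qquad\text{for all }z,z'\in K.
\end{equation}
Thus $S(t)=u(x_{(1)}y)x_{(2)}\in A$, so $t\in N$. For $h\in N$ we have
\[ht=u\big(xS(h_{(1)})\,(h_{(2)}y)_{(1)}\big)\,(h_{(2)}y)_{(2)}.\]
Since $xN=kx$ and $Ny=ky$, this is a multiple of $t$. Also $\epsilon(t)=u(xy)\neq0$, so applying $\epsilon$ shows that $ht=\epsilon(h)t$. By (H3), $N$ is semisimple and $S^2|_N=\op{id}$. Hence $c$ commutes with $N$.

{\bf Step 3: Computing the phase.} By \eqref{eq:transfer},
\[u(x_{(1)}y_{(1)})\,x_{(2)}\otimes y_{(2)}=S(t_{(1)})\otimes t_{(2)}\in N\otimes N.\]
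Using the definition of $c$, the hypotheses on $x$ and $y$, and Step 2, we get
\[u(xy)\,c=u(x_{(2)}y_{(2)})\,x_{(1)}y_{(1)}=u(x_{(1)}y_{(1)})\,S^{2i}(x_{(2)})\,c\,S^{2j}(y_{(2)})\,c=S(t_{(1)})\,c\,t_{(2)}\,c=u(xy)\,c^2.\]
By Step 1, $c=1$.
\end{proof}

\subsection{Fusion categories}
Each fusion category $\cB$ that we use comes with a fiber functor, and we give it the spherical structure inherited from vector spaces. Its \emph{Kirby color} is the formal combination of simple objects
\[\Omega_\cB=\frac{1}{\dim\cB}\sum_{V\text{ simple}}\dim(V)\,V,\qquad\text{where}\qquad\dim\cB=\sum_{V\text{ simple}}\dim(V)^2.\]
It is self-dual and has dimension $1$. The \emph{image} of a tensor functor $G:\cB\to\cA$ is the fusion subcategory of summands of the objects $G(V)$. By \cite[\S6.2]{EGNO15},
\begin{equation}\label{eq:kirbycolor}
G(\Omega_\cB)=\Omega_{\op{Im}G}.
\end{equation}

The \emph{relative center} $\cZ_G(\cA)$ consists of objects $U$ of $\cA$ with a half-braiding against $G$. This means a family of isomorphisms $U\otimes G(V)\to G(V)\otimes U$ that is natural and multiplicative in $V\in\cB$. It is the category of $(\cA,\cB)$-bimodule endofunctors of $\cA$, so it is a fusion category \cite[Thm.~2.18]{ENO05}. Taking $G=\op{id}$ gives the Drinfeld center $\cZ(\cA)$, which is modular \cite[\S8.20]{EGNO15}.

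\section{Hopf Triplets}\label{sec:triplets}

We now recall Hopf triplets and construct the core.

\begin{definition}[Hopf Triplet {\cite[Def.~3.1]{CCC23}}]\label{def:triplet}
A \emph{Hopf triplet} consists of Hopf algebras $H_\alpha,H_\beta,H_\kappa$ and pairings $\langle-,-\rangle_{\mu\nu}:H_\mu\otimes H_\nu\to k$ for $\mu\nu\in\{\alpha\beta,\beta\kappa,\kappa\alpha\}$. Define $f_\alpha:H_\alpha\to H_\kappa^*$ and $f_\beta:H_\beta\to H_\kappa^*$ by
\[f_\alpha(x)=\langle-,x\rangle_{\kappa\alpha},\qquad f_\beta(y)=\langle y,-\rangle_{\beta\kappa}.\]
The axioms are as follows.
\begin{itemize}
\item[(a)] Each pairing induces a Hopf algebra map $H_\mu\to H_\nu^{*,\op{cop}}$.
\item[(b)] The phase and cophase elements satisfy $\langle a_\mu,-\rangle_{\mu\nu}=\delta_\nu^{-1}$ and $\langle-,a_\nu\rangle_{\mu\nu}=\delta_\mu$.
\item[(c)] For all $x\in H_\alpha$ and $y\in H_\beta$,
\[\langle x_{(1)},y_{(2)}\rangle_{\alpha\beta}\;S^2(f_\alpha x_{(2)})\,f_\beta(y_{(1)})=\langle x_{(2)},y_{(1)}\rangle_{\alpha\beta}\;f_\beta(y_{(2)})\,S^2(f_\alpha x_{(1)}).\]
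\end{itemize}
The triplet is \emph{balanced} or \emph{semisimple} if all three Hopf algebras are.
\end{definition}

By (a) and (b), we have Hopf algebra maps
\begin{equation}\label{eq:f}
f_\alpha:H_\alpha^{\op{op}}\to H_\kappa^*\qquad\text{and}\qquad f_\beta:H_\beta^{\op{cop}}\to H_\kappa^*
\end{equation}
that preserve phase elements. Axiom (c) implies that $f_\alpha(H_\alpha)f_\beta(H_\beta)$ is a subalgebra of $H_\kappa^*$, and the axioms are invariant under cyclic permutation of $\alpha,\beta,\kappa$ \cite[Thm.~3.6 and Lem.~3.4]{CCC23}.

\subsection{Triplets as functors}
For the rest of this section, $\cH$ is semisimple. Let $\cA_\alpha$ and $\cA_\beta$ be the categories of right comodules over $H_\alpha^{\op{op}}$ and $H_\beta^{\op{op}}$, with Kirby colors $\Omega_\alpha$ and $\Omega_\beta$. The Hopf algebra maps $f_\alpha$ and $f_\beta S$ induce tensor functors
\[F_\alpha:\cA_\alpha\to\Rep(H_\kappa)\qquad\text{and}\qquad F_\beta:\cA_\beta\to\Rep(H_\kappa).\]
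They do not change the underlying vector spaces, and we often omit them from the notation. For $V\in\cA_\alpha$ and $W\in\cA_\beta$, define
\[\sigma_{V,W}:V\otimes W\to W\otimes V\qquad\text{by}\qquad\sigma_{V,W}(v\otimes w)=\langle Sv_{(1)},w_{(1)}\rangle_{\alpha\beta}\;w_{(0)}\otimes v_{(0)}.\]

\begin{lemma}\label{lem:sigma}
The map $\sigma_{V,W}$ is an isomorphism of $H_\kappa$-modules. It is natural and multiplicative in each of $V$ and $W$.
\end{lemma}

\begin{proof}
Naturality is clear. Axiom (a) gives multiplicativity, and shows that the inverse is $w\otimes v\mapsto\langle v_{(1)},w_{(1)}\rangle_{\alpha\beta}\,v_{(0)}\otimes w_{(0)}$. Substituting $Sy$ for $y$ in axiom (c) gives
\[\langle Sx_{(1)},y_{(1)}\rangle_{\alpha\beta}\;f_\alpha(x_{(2)})\,f_\beta(Sy_{(2)})=\langle Sx_{(2)},y_{(2)}\rangle_{\alpha\beta}\;f_\beta(Sy_{(1)})\,f_\alpha(x_{(1)}).\]
With $x=v_{(1)}$ and $y=w_{(1)}$, this says that $\sigma_{V,W}$ is $H_\kappa$-linear.
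\end{proof}

Thus $\sigma$ makes $V\boxtimes W\mapsto V\otimes W$ into a tensor functor $\cA_\alpha\boxtimes\cA_\beta\to\Rep(H_\kappa)$. It is pivotal, since $F_\alpha$ and $F_\beta$ are. We denote its image by $\cA$. By \eqref{eq:kirbycolor},
\begin{equation}\label{eq:parallel}
\Omega_\alpha\otimes\Omega_\beta=\Omega_\cA.
\end{equation}

\subsection{The core}
Let $\cE=\cZ_{F_\beta}(\cA)$. There are two tensor functors into $\cE$. The first is
\[\cA_\alpha\to\cE,\qquad V\mapsto(V,\sigma_{V,-}),\]
and we write $\cE_\alpha$ for its image. The second is $\Res:\cZ(\cA)\to\cE$, which restricts a half-braiding along $F_\beta$.

\begin{definition}[Core]
Let $\cC\subset\cZ(\cA)$ be the full subcategory of objects $E$ with $\Res(E)\in\cE_\alpha$. It is closed under tensor products, duals and summands, so it is a ribbon fusion category. We have $\cA=\Rep(\bar H)$ for a quotient Hopf algebra $\bar H$ of $H_\kappa$. Hence $\cC=\Rep(C)$ for a quotient $C$ of the Drinfeld double of $\bar H$. The semisimple quasitriangular Hopf algebra $C$ is the \emph{core} of $\cH$.
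\end{definition}

\begin{lemma}\label{lem:dichotomy}
Let $E$ be a simple object of $\cZ(\cA)$. If $\Res(E)$ has a non-zero summand in $\cE_\alpha$, then $E\in\cC$.
\end{lemma}

\begin{proof}
For $U\in\cE$, let $q_U$ be the projection onto the sum of the simple summands of $U$ that lie in $\cE_\alpha$. These projections commute with all morphisms of $\cE$. If $U$ is simple and not in $\cE_\alpha$, and $V\in\cE_\alpha$, then $U\otimes V$ has no summand $U'$ in $\cE_\alpha$, since otherwise $U$ would be a summand of $U'\otimes V^*$. The same holds for $V\otimes U$. Therefore, for all $U\in\cE$ and $V\in\cE_\alpha$,
\[q_{U\otimes V}=q_U\otimes1\qquad\text{and}\qquad q_{V\otimes U}=1\otimes q_U.\]

Let $\gamma$ be the half-braiding of $E$, and let $q=q_{\Res(E)}$. For $V\in\cA_\alpha$ and $W\in\cA_\beta$, naturality of $\gamma$ gives
\[\gamma_{W\otimes V}\circ(1\otimes\sigma_{V,W})=(\sigma_{V,W}\otimes1)\circ\gamma_{V\otimes W}.\]
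This says that $\gamma_V:\Res(E)\otimes V\to V\otimes\Res(E)$ is a morphism of $\cE$. Hence $\gamma_V\circ(q\otimes1)=(1\otimes q)\circ\gamma_V$. The same identity holds for $\gamma_W$, because $q$ is a morphism of $\cE$.

Every simple object of $\cA$ is a summand of some $V\otimes W$. So $q$ commutes with the whole half-braiding, and is an endomorphism of $E$ in $\cZ(\cA)$. Since $E$ is simple and $q$ is a non-zero idempotent, $q=\op{id}$.
\end{proof}

\section{Trisections and String Nets}\label{sec:nets}

This section sets up the topological side of the computation. The triplet $\cH$ is still semisimple.

\subsection{String nets}
The \emph{string-net space} $\SN_\cB(\Sigma)$ of a surface $\Sigma$ is spanned by $\cB$-colored graphs in the interior of $\Sigma$, modulo isotopy and the relations of $\cB$ that hold in embedded disks. We write $V(\eta)$ for the curve $\eta$ colored by $V$. We use the following standard operations \cite{Kir11,Bar22}.
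\begin{itemize}
\item (Sliding) Any strand may be slid over a loop colored by $\Omega_\cB$.
\item (Superposition) Drawing one net across another, with crossings colored by $\sigma^{\pm1}$, gives a linear map $\SN_{\cA_\alpha}(\Sigma)\otimes\SN_{\cA_\beta}(\Sigma)\to\SN_\cA(\Sigma)$. It is well defined by Lemma \ref{lem:sigma}.
\item (Central links) A framed link $L\subset\Sigma\times I$ colored by $\cZ(\cA)$ acts on $\SN_\cA(\Sigma)$. The net $L\cdot y$ is obtained by drawing $L$ over $y$ and using the half-braiding of the upper strand at each crossing. It depends only on the isotopy class of $L$ and the class of $y$. We give $\cZ(\cA)$ the braiding that this rule assigns to a positive crossing.
\item (Compression) Let $\Sigma_\eta$ be the result of surgery on a simple closed curve $\eta$. There is a map $\cut_\eta:\SN_\cB(\Sigma)\to\SN_\cB(\Sigma_\eta)$, defined as follows. Let $U$ be the tensor product of the colors crossing $\eta$. Cut these strands, end them at vertices $\phi_i$ and $\phi^i$ in the two new disks, and sum over dual bases $\{\phi_i\}$ of $\Hom_\cB(1,U)$ and $\{\phi^i\}$ of $\Hom_\cB(U,1)$. The map is invariant under isotopy of $\eta$, and compressions along disjoint curves commute.
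\item (Contraction) Applying the fiber functor and contracting the resulting tensor network gives a diffeomorphism invariant functional $\varphi:\SN_\cB(\Sigma)\to k$.
\end{itemize}
For a system of disjoint curves $\kappa$, write $\cut_\kappa$ for the composite of the compressions. A curve and its slide over $\kappa_j$ become isotopic after surgery on $\kappa_j$. Hence $\varphi\circ\cut_\kappa$ is unchanged by handle slides among the curves of $\kappa$.

The next lemma is well known.

\begin{lemma}[Encircling]\label{lem:encircle}
Let $G:\cB\to\cA$ be a pivotal tensor functor and let $U\in\cZ_G(\cA)$. Let $\Pi$ be the operator on $\Hom_\cA(1,U)$ that surrounds a vertex with a loop colored by $G(\Omega_\cB)$, crossing the $U$-strand by the half-braiding. Then $\Pi$ is a projection onto $\Hom_{\cZ_G(\cA)}(1,U)$.
\end{lemma}

\begin{proof}
A morphism of $\cZ_G(\cA)$ can be pulled out of the loop, which then evaluates to $1$. So $\Pi$ fixes it. Conversely, a strand colored by $\cB$ can be moved past an encircled vertex by sliding it over the loop. So every element in the image of $\Pi$ commutes with the half-braiding.
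\end{proof}

\subsection{The punctured torus}
Let $\bT$ be a torus, let $\bT^\circ$ be the complement of an open disk in it, and let $\lambda,\mu\subset\bT^\circ$ be simple closed curves that cross once. We use the following fact \cite{Kir11,Run20}:
\begin{equation}\label{eq:torusdim}
\dim\SN_\cA(\bT)=\text{the number of simple objects of }\cZ(\cA).
\end{equation}
Call $y\in\SN_\cA(\bT^\circ)$ \emph{closed} if it is unchanged by adding a boundary-parallel loop colored by $\Omega_\cA$. For a simple object $E$ of $\cZ(\cA)$, put
\[[E]=E(\lambda)\cdot\Omega_\cA(\mu)\qquad\text{and}\qquad\ell_E(y)=\varphi\,\cut_\mu\big(E^*(\lambda)\cdot y\big).\]

\begin{lemma}\label{lem:basis}
Every closed $y$ satisfies $y=\sum_E\ell_E(y)\,[E]$.
\end{lemma}

\begin{proof}
Once the boundary loop has been added, strands can slide across the puncture. Adding it therefore defines a map $\SN_\cA(\bT)\to\SN_\cA(\bT^\circ)$, whose image contains all closed elements. So the space of closed elements has dimension at most \eqref{eq:torusdim}.

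A boundary-parallel loop becomes contractible after two slides over $\mu$. Hence $[E]$ is closed. Moreover, $\ell_E([E'])$ is the trace of the projection $\Pi$ of Lemma \ref{lem:encircle}, for $G=\op{id}$ and $U=E^*\otimes E'$. This trace is $1$ if $E\cong E'$ and $0$ otherwise. Thus the $[E]$ form a basis of the closed elements, with dual basis $\ell_E$.
\end{proof}

\begin{prop}\label{prop:torus}
Let $\omega=\dim\cC/\dim\cE_\alpha$. Then in $\SN_\cA(\bT^\circ)$,
\[\Omega_\alpha(\lambda)\,\Omega_\beta(\mu)=\omega\;\Omega_\cC(\lambda)\cdot\Omega_\cA(\mu),\]
where the left side is a superposition and the right side is a central link acting on a net.
\end{prop}

\begin{proof}
Let $\xi$ denote the left side.

{\bf Step 1: $\xi$ is closed.} By \eqref{eq:parallel}, the boundary loop colored by $\Omega_\cA$ is a boundary loop colored by $\Omega_\alpha$ together with one colored by $\Omega_\beta$. The first is removed by two slides over $\Omega_\alpha(\lambda)$ in $\SN_{\cA_\alpha}(\bT^\circ)$. The second is removed by two slides over $\Omega_\beta(\mu)$ in $\SN_{\cA_\beta}(\bT^\circ)$.

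{\bf Step 2: The coefficients.} Fix a simple $E\in\cZ(\cA)$. If $\lambda$ is colored by $V\in\cA_\alpha$, then Lemma \ref{lem:encircle}, with $G=F_\beta$ and $U=\Res(E)^*\otimes V$, gives
\[\ell_E\big(V(\lambda)\,\Omega_\beta(\mu)\big)=\op{tr}\Pi=\dim\Hom_\cE(\Res(E),V).\]
By \eqref{eq:kirbycolor}, the image of $\Omega_\alpha$ in $\cE$ is $\Omega_{\cE_\alpha}$. Therefore
\[\ell_E(\xi)=\frac{1}{\dim\cE_\alpha}\sum_{U\in\cE_\alpha\text{ simple}}\dim(U)\,\dim\Hom_\cE(\Res(E),U).\]
The sum is the dimension of the largest summand of $\Res(E)$ that lies in $\cE_\alpha$. By Lemma \ref{lem:dichotomy}, it equals $\dim E$ if $E\in\cC$ and $0$ otherwise. Now apply Lemma \ref{lem:basis}.
\end{proof}

\subsection{Kirby diagrams on the page}
Let $T=(\Sigma;\alpha,\beta,\kappa)$ have type $(g,k_1,k_2,k_3;p,b)$ and page $P$. Put
\[n=g-p\qquad\text{and}\qquad m_i=k_i-(2p+b-1).\]
Each of the three systems has $n$ curves. For $i=1,2,3$, the $i$-th of the pairs $(\alpha,\beta)$, $(\beta,\kappa)$, $(\kappa,\alpha)$ can be made \emph{standard} by handle slides. This means that its curves lie in $n$ disjoint punctured tori, with one curve of each color in each torus. The two curves are parallel in $m_i$ of the tori, and in the remaining tori they are \emph{dual}, that is, they cross once. The Euler characteristic formula of \cite[Rmk.~5.15]{CCC23} reads
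\begin{equation}\label{eq:euler}
\chi(X)-\chi(P)=n-m_1-m_2-m_3.
\end{equation}

Let $P_m$ be the page with $m$ tubes attached, and let $\eta$ be the system of waist curves of the tubes. A \emph{Kirby diagram on $P$ with $m$ one-handles} is a link diagram on $P_m$. It describes a blackboard-framed link in the manifold $(P\times I)\,\#\,m(S^1\times S^2)$, which is obtained from $P_m\times I$ by attaching $2$-handles along $\eta\times\{0,1\}$.

\begin{definition}[Kirby Diagram of a Trisection]\label{def:kirby}
Make $(\alpha,\beta)$ standard, and let $M$ be the $3$-manifold obtained from $\Sigma\times I$ by attaching $2$-handles along $\beta\times0$ and $\kappa\times1$. Let $L\subset\Sigma\times\frac12$ consist of the $n-m_1$ curves of $\alpha$ that are dual to curves of $\beta$, with the surface framing.

Keeping $L$ fixed in $M$, slide $\beta$ and $\kappa$ until $(\beta,\kappa)$ is standard. A punctured torus containing a dual pair, thickened and together with its two $2$-handles, is a copy of $D^2\times I$ in $M$. Isotope $L$ off these $n-m_2$ pieces, and replace the corresponding tori by disks. The projection of $L$, with kinks added to record the framing, is a Kirby diagram $D$ on $P$ with $m_2$ one-handles.
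\end{definition}

The manifold $X$ is built from $P\times I\times I$ by attaching $m_2$ one-handles, then $2$-handles along $L$, and then $m_3$ three-handles; see \cite[Lem.~13]{GK16}, and \cite{CGP18} for the relative case. We orient $X$ so that $M$ is part of the oriented boundary of the $1$-handlebody. We use this description only when $P$ is a disk, where $D$ is an ordinary Kirby diagram.

\begin{definition}[Evaluation]\label{def:J}
Let $C$ be a semisimple quasitriangular Hopf algebra with $\cC=\Rep(C)$, and let $D$ be a Kirby diagram on $P$ with $m$ one-handles. Coloring the components by $\Omega_\cC$ and the crossings by the braiding gives a net $D_\cC\in\SN_\cC(P_m)$. We set
\[J_C(D)=(\dim C)^m\cdot\varphi\,\cut_\eta(D_\cC).\]
\end{definition}

Concretely, $\varphi\,\cut_\eta(D_\cC)$ is a tensor contraction. It has an $R$-matrix or its inverse at each crossing, the normalized cointegral of $C$ at each tube, and the normalized integral along each component. For a disk this is an invariant of Hennings type \cite{BM03}, and for other pages it is the usual extension to virtual links \cite{Kau99}.

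We normalize the Crane--Yetter state sum so that $\CY_\cC(S^4)=\dim\cC$ and $\CY_\cC(S^1\times S^3)=1$.

\begin{thm}[B\"arenz--Barrett \cite{BB18}]\label{thm:BB}
Let $\cC=\Rep(C)$ be a fusion subcategory of a modular category, and let $D$ be a Kirby diagram of a closed $4$-manifold $Y$, drawn on the disk. Then
\[J_C(D)=(\dim\cC)^{1-\chi(Y)}\cdot\CY_\cC(Y).\]
\end{thm}

\noindent In \cite{BB18} the left side appears as the dichromatic invariant of the inclusion of $\cC$. There the one-handles are dotted circles carrying the Kirby color of the modular category. By the killing property, such a circle acts as our compression.

\section{Trisection Invariant}\label{sec:invariant}

We now evaluate the bracket, first for non-semisimple triplets and then for semisimple ones.

\subsection{Trisection bracket}
We recall what we need from \cite[\S5]{CCC23}. A combing $v$ is a vector field on $\Sigma$ whose only zeros are base points, one on each curve. Orient the curves. For a point $z$ on a curve $\zeta$, let $\theta(\zeta;z)$ be the rotation of $v$ relative to $\zeta$ along the arc from the base point to $z$. The bracket is the contraction of the following tensors.
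\begin{itemize}
\item A curve of color $\mu$ carries the iterated coproduct of a generalized cointegral of $H_\mu$. It has one leg for each crossing, in order from the base point.
\item Let $z$ be a crossing of a $\mu$-curve $\zeta$ with a $\nu$-curve $\zeta'$, where $\mu\nu\in\{\alpha\beta,\beta\kappa,\kappa\alpha\}$. It carries the form $\langle S^{j}(-),-\rangle_{\mu\nu}$ with
\begin{equation}\label{eq:exponent}
j=2\big(\theta(\zeta;z)-\theta(\zeta';z)\big)+\tfrac12.
\end{equation}
The integer $j$ is even exactly when the crossing is positive.
\end{itemize}
Up to sign, the bracket is unchanged by reorienting curves, moving base points, isotopies and handle slides, with the combing carried along \cite[Props.~5.10, 5.11 and 5.13]{CCC23}.

\subsection{Non-semisimple triplets}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Suppose that $\langle(T,v)\rangle_\cH\neq0$ and that some $m_i>0$. We show that $\cH$ is semisimple. By cyclic symmetry we may take $i=1$. Put
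\[K=H_\kappa^*,\qquad A=f_\alpha(H_\alpha),\qquad B=f_\beta(H_\beta),\qquad c=\delta_\kappa.\]
Then $c$ is the phase element of $K$, and $c\in A\cap B$ by axiom (b).

{\bf Step 1: Merging two parallel curves.} After the moves above, we may assume the following. The curves $\alpha_1$ and $\beta_1$ are oriented in parallel and bound a thin annulus that misses the other curves of $\alpha$ and $\beta$. The system $\kappa$ meets this annulus in spanning arcs $\rho_1,\dots,\rho_r$, listed in order, which contain no base points. The base points of $\alpha_1$ and $\beta_1$ both lie between $\rho_r$ and $\rho_1$.

Let $x$ and $y$ be the generalized cointegrals on $\alpha_1$ and $\beta_1$. Move all antipodes off the legs of $\kappa$. The ends of $\rho_l$ then apply functionals
\[f_\alpha\big(S^{j_l}x_{(l)}\big)\qquad\text{and}\qquad f_\beta\big(S^{j_l+d_l}y_{(l)}\big)\]
to two consecutive legs of a $\kappa$-curve, for some integers $j_l$ and $d_l$. By \eqref{eq:exponent}, $d_{l+1}-d_l$ is, up to sign, twice the total rotation of $v$ around the rectangle between $\rho_l$ and $\rho_{l+1}$. This is zero because $v$ has no zero there. So $d_l=d$ is constant. It is odd, because the crossings $(\kappa,\alpha_1)$ and $(\beta_1,\kappa)$ on $\rho_l$ have opposite signs.

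Put $\bar x=f_\alpha(x)$ and $\bar y=f_\beta(S^dy)$. By \eqref{eq:f}, both $f_\alpha$ and $f_\beta S^d$ are coalgebra maps that intertwine $S$ with $S^{-1}$. The two functionals are therefore $S^{-j_l}\bar x_{(l)}$ and $S^{-j_l}\bar y_{(l)}$. They are multiplied in $K$ in the order in which $\kappa$ meets them. This order depends only on the parity of $j_l$, and it is reversed when the parity changes. The same parity decides whether $S^{-j_l}$ preserves or reverses products. Hence either every $\rho_l$ contributes $S^{-j_l}\big((\bar x\bar y)_{(l)}\big)$, or every $\rho_l$ contributes $S^{-j_l}\big((\bar y\bar x)_{(l)}\big)$.

So the bracket is a linear function of $\bar x\bar y$ or of $\bar y\bar x$. If $r=0$, this function is a multiple of the counit. We conclude that $\bar x\bar y\neq0$ or $\bar y\bar x\neq0$.

{\bf Step 2: The integral does not vanish on $AB$.} There is at least one $\kappa$-curve, since $n\ge m_1>0$. Each functional applied to one of its legs lies in the subalgebra $AB$. So its generalized cointegral, viewed as a functional on $K$, is non-zero on $AB$. This functional is a multiple of $z\mapsto u(zc^j)$, where $j$ is an integer and $u$ is a right integral of $K$. Since $c\in AB$, we get $u|_{AB}\neq0$.

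{\bf Step 3: Conclusion.} The maps \eqref{eq:f} preserve phase elements. By Lemma \ref{lem:cocomm}, the elements $\bar x$ and $\bar y$ therefore satisfy the hypotheses of Proposition \ref{prop:product}. Hence $\delta_\kappa=\epsilon$. Balance gives $S^2=\op{id}$ on $H_\kappa$, so $H_\kappa$ is semisimple and $a_\kappa=1$ by (H3). Axiom (b) now shows that $\delta_\alpha$ and $\delta_\beta$ are trivial. By balance and (H3), $H_\alpha$ and $H_\beta$ are semisimple as well.
\end{proof}

\subsection{Semisimple triplets}
Let $\cH$ be semisimple. By (H3), the antipodes are involutions and each curve carries the chosen cointegral $e^\mu$ itself, which is cocommutative. So the bracket is a scalar $\langle T\rangle_\cH$ that does not depend on the combing or the base points. The phase of the triplet is $1$, so there is no sign ambiguity.

\begin{lemma}\label{lem:bracket}
If the cointegrals are normalized by $\epsilon(e^\mu)=1$, then
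\[\langle T\rangle_\cH=\varphi\,\cut_\kappa\big(\Omega_\alpha(\alpha)\,\Omega_\beta(\beta)\big).\]
\end{lemma}

\begin{proof}
The normalized cointegral of $H_\alpha$ is the regular character of $H_\alpha^*$ divided by $\dim H_\alpha$. In other words, it is the character of $\Omega_\alpha$. The same holds for $H_\beta$. So we may color the curves of $\alpha$ and $\beta$ by comodules, and take the trace of the coactions along each curve.

A negative crossing of $\alpha$ with $\beta$ then carries $\sigma$, and a positive one carries $\sigma^{-1}$. At a crossing with $\kappa$, the leg of $\kappa$ acts through $F_\alpha$ or $F_\beta$ on the color of the strand, or on its dual if the strand points the other way. Thus a $\kappa$-curve applies $e^\kappa$ to the tensor product $U$ of the colors that cross it. This is the projection $\sum_i\phi_i\circ\phi^i$ onto the invariants of $U$, which is the tensor inserted by compression.
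\end{proof}

\begin{thm}\label{thm:formula}
Let $\cH$ be semisimple with core $C$. Then $s_1,s_2,s_3$ are non-zero, and for every trisection diagram $T$ with associated Kirby diagram $D$,
\[\langle T\rangle_\cH=s_1^{m_1}\,s_2^{m_2}\,s_3^{\,n-m_1-m_2}\cdot J_C(D).\]
\end{thm}

\begin{proof}
Rescaling the cointegrals multiplies each $s_i$ by the same scalar $t$ and the bracket by $t^n$. So we may assume that they are normalized. We follow the steps of Definition \ref{def:kirby}.

{\bf Step 1: Replacing $\alpha$ by a link.} Make $(\alpha,\beta)$ standard. By \eqref{eq:parallel}, each parallel pair equals $\Omega_\cA(\beta_j)$. To each of the $n-m_1$ dual pairs we apply Proposition \ref{prop:torus}. Lemma \ref{lem:bracket} then gives
\[\langle T\rangle_\cH=\omega^{n-m_1}\cdot\Psi,\qquad\text{where}\qquad\Psi=\varphi\,\cut_\kappa\big(L\cdot\Omega_\cA(\beta)\big)\]
and every component of $L$ is colored by $\Omega_\cC$.

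{\bf Step 2: Invariance of $\Psi$.} Handle slides among the curves of $\beta$ do not change the class of $\Omega_\cA(\beta)$. Handle slides among the curves of $\kappa$ do not change $\varphi\circ\cut_\kappa$. So neither changes $\Psi$.

We claim that $\Psi$ is also unchanged by isotopies of $L$ in $M$. By general position, such an isotopy is a composite of isotopies in $\Sigma\times I$ and slides over the $2$-handles. The former preserve $L\cdot\Omega_\cA(\beta)$.

In a slide over the handle at $\beta_j\times0$, the moving arc lies below the rest of $L$. Near $\beta_j$ it can be regarded as a strand of the underlying $\cA$-net, so it slides over $\Omega_\cA(\beta_j)$.

In a slide over the handle at $\kappa_j\times1$, the moving arc lies above everything else. After compression, the parallel copy of $\kappa_j$ that it follows bounds a disk. The arc passes over this disk by naturality of its half-braiding. This proves the claim.

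{\bf Step 3: Evaluating $\Psi$.} By Step 2 we may assume that $(\beta,\kappa)$ is standard and that $L$ misses the tori containing the dual pairs. In such a torus, $\kappa_j$ meets only the loop $\Omega_\cA(\beta_j)$, and meets it once. Only the trivial color survives the compression. So this torus is replaced by a disk, at the cost of a factor $1/\dim\cA$.

Now consider a parallel pair $\beta_j,\kappa_j$, and let $U\in\cC$ be the tensor product of the colors of the strands of $L$ that cross it. After compression along $\kappa_j$, the loop $\Omega_\cA(\beta_j)$ encircles one of the two new vertices. We obtain $\sum_i\Pi(\phi_i)\otimes\phi^i$, where $\Pi$ is the projection of Lemma \ref{lem:encircle} for $G=\op{id}$. Decompose $U$ into simple objects of $\cZ(\cA)$. Then $\Pi$ vanishes on the non-trivial summands and is the identity on the trivial ones. So the sum runs over dual bases of $\Hom_\cC(1,U)$ and $\Hom_\cC(U,1)$, and the pair acts as compression in $\cC$.

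Thus $\Psi=(\dim\cA)^{m_2-n}\,\varphi\,\cut_\eta(D_\cC)$, and
\begin{equation}\label{eq:raw}
\langle T\rangle_\cH=\omega^{n-m_1}\,(\dim\cA)^{m_2-n}\,(\dim\cC)^{-m_2}\cdot J_C(D).
\end{equation}

{\bf Step 4: The constants.} The diagram $T_i^{\op{st}}$ has $n=1$ and $m_i=1$, and its other two $m_j$ are zero. For $i=1$ its Kirby diagram is empty. For $i=2$ it is a single curve running once over a single one-handle. For $i=3$ it is the $0$-framed unknot. In each case $J_C=1$, so \eqref{eq:raw} gives
\[s_1=\frac{1}{\dim\cA},\qquad s_2=\frac{\omega}{\dim\cC},\qquad s_3=\frac{\omega}{\dim\cA}.\]
These are non-zero, and substituting them into \eqref{eq:raw} gives the theorem.
\end{proof}

\begin{remark}[Size of the Core]
With normalized cointegrals, Step 4 shows that $\dim C=s_3/(s_1s_2)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $s_1\neq0$, the triplet is semisimple, by Theorem \ref{thm:vanish} or by \cite{Moc26}. So \eqref{eq:tau} does not depend on the combing. We have $k_i=m_i+1-\chi(P)$. By Theorem \ref{thm:formula} and \eqref{eq:euler},
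\[\tau_\cH(X,\pi)=(s_1s_2s_3)^{\chi(P)-1}\,s_3^{\,n-m_1-m_2-m_3}\,J_C(D)=(s_1s_2)^{\chi(P)-1}\,s_3^{\chi(X)-1}\,J_C(D).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
Let $X$ be the complement of a ball in $Y$ and let $P$ be a disk. Then $\chi(P)=1$ and $\chi(X)=\chi(Y)-1$. Combine Theorem \ref{thm:main} with Theorem \ref{thm:BB}, applied to $\cC\subset\cZ(\cA)$.
\end{proof}

\section{Trisection Invariants of Exotica}\label{sec:exotica}

It is noted in \cite[\S6]{CCC23} that a multiplicative invariant can detect smooth structures only if it vanishes on $S^2\times S^2$. We show that this never happens. Throughout, $\cH$ is balanced and non-degenerate, with core $C$ and $\cC=\Rep(C)$.

\subsection{Stable invariance}
Let $\cC'\subset\cC$ be the subcategory of \emph{transparent} objects, whose double braiding with every object of $\cC$ is trivial.

\begin{prop}\label{prop:S2S2}
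We have $\tau_\cH(S^2\times S^2)=s_3^2\cdot\dim\cC'/\dim\cC$. In particular, this value is non-zero.
\end{prop}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:BB}, the value is $s_3^2\,J_C(D)$, where $D$ is the $0$-framed Hopf link. A meridian colored by $\Omega_\cC$ acts on a simple object $E$ as the identity if $E$ is transparent, and as zero otherwise \cite[Lem.~2.13]{Mug03}. So $J_C(D)$ is the sum of $(\dim E)^2/\dim\cC$ over the simple objects $E$ of $\cC'$.
\end{proof}

\begin{thm}[Gompf \cite{Gom84}]\label{thm:gompf}
Let $h:X\to X'$ be a homeomorphism of compact oriented smooth $4$-manifolds that restricts to a diffeomorphism of the (possibly empty) boundaries. Then for some $r\ge0$ there is a diffeomorphism
\[X\,\#\,r(S^2\times S^2)\to X'\,\#\,r(S^2\times S^2)\]
that agrees with $h$ on the boundary.
\end{thm}

\noindent The statement in \cite{Gom84} does not mention the boundary condition. For this relative form, see \cite{GOP26} and also \cite{Gal24}.

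\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Let $T$ be a diagram for $(X,\pi)$, and let $T_0$ be a diagram for the complement of a ball in $S^2\times S^2$, with disk pages. The boundary sum $T\natural T_0$ is a diagram for $(X\#(S^2\times S^2),\pi)$. The bracket is multiplicative under boundary sum \cite[Prop.~5.14]{CCC23}, and the indices add. Hence
\[\tau_\cH\big(X\,\#\,r(S^2\times S^2),\pi\big)=\tau_\cH(X,\pi)\cdot\tau_\cH(S^2\times S^2)^r,\]
and the same holds for $(X',\pi')$. For suitable $r$ the left sides agree, by Theorem \ref{thm:gompf} and diffeomorphism invariance. By Proposition \ref{prop:S2S2} we may cancel the last factor. The closed case is identical.
\end{proof}

\noindent For closed manifolds, the theorem also follows from Corollary \ref{cor:CY} and Reutter's theorem \cite{Reu23}.

\subsection{Cork twists}
A \emph{cork twist} removes a compact contractible $4$-manifold from the interior of $X$ and reglues it by a diffeomorphism of its boundary. By Freedman's theorem \cite{Fre82}, the regluing map extends to a homeomorphism of the contractible piece. So the result is homeomorphic to $X$ by a map that is the identity on $\partial X$, and Theorem \ref{thm:homeo} applies.

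\begin{cor}
If $X'$ is obtained from $X$ by cork twists, then $\tau_\cH(X',\pi)=\tau_\cH(X,\pi)$ for every marked open book $\pi$ and every balanced, non-degenerate Hopf triplet $\cH$.
\end{cor}

\noindent Theorem \ref{thm:homeo} also explains the computation in \cite[\S6]{CCC23}, which found equal invariants for exotic pairs of Stein nuclei. Those pairs are homeomorphic by maps that match their open books.

\end{document}
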